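\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,braket}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\ee}{{\mathcal E}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\begin{document}
\title{Bounds and Optimal Codes for Summoning Quantum Information in Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a summoning task, an unknown quantum state must be produced on request in any one of $n$ causal diamonds of Minkowski spacetime. Hayden and May determined when this is possible. The best known general protocols encode one qubit into about $n^2/2$ qubits. We show that $2n+2$ qubits always suffice, and that $2n$ suffice if the state is received before all possible requests. The protocol uses a CSS-type code built from a tournament, whose unused shares are measured instead of being forwarded. We then prove an entropic lower bound for arbitrary adaptive protocols with free classical communication. It shows that $2n+2$ and $2n$ are the exact worst-case costs for every $n\geq 6$ and every number of spatial dimensions greater than one. The results hold for qudits of any dimension, and the lower bound is stable under small errors and small displacements of the diamonds.
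\end{abstract}

\section{Introduction}\label{sec:intro}

A classical message can be copied to every point in the future of its source. A quantum state cannot. Kent introduced \emph{summoning} in \cite{Kent2013} to capture this difference, and Hayden and May used it in \cite{Hayden2016} as an operational definition of what it means for several regions of spacetime to hold the same quantum information.

Let $\Rr^{D+1}$ be Minkowski spacetime with $D$ spatial dimensions. For points $p=(t,\mathbf{x})$ and $p'=(t',\mathbf{x}')$, we write $p\preceq p'$ if $t'-t\geq\|\mathbf{x}'-\mathbf{x}\|$. A \emph{summoning task} consists of a \emph{start point} $s$, \emph{call points} $y_1,\ldots,y_n$, and \emph{reveal points} $z_1,\ldots,z_n$ with $y_i\preceq z_i$. The set $\{p:y_i\preceq p\preceq z_i\}$ is the $i^{\rm th}$ \emph{causal diamond}. A qudit of dimension $d\geq2$, in an unknown state, is handed over at $s$. A call is made at one point $y_i$, not announced in advance, and the qudit must then be returned at $z_i$.

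\subsection{The Cost of Summoning}

By \cite[Theorem 1]{Hayden2016}, a task can be carried out without error if and only if
\begin{equation}\label{eq:feasible}
s\preceq z_i \mbox{ for all } i,\quad\mbox{and}\quad y_i\preceq z_j \mbox{ or } y_j\preceq z_i \mbox{ for all } i\neq j.
\end{equation}
We call such a task \emph{feasible}. It has an \emph{early start} if $s\preceq y_i$ for all $i$.

The remaining question is how many qudits are needed. The first protocol in \cite{Hayden2016} uses roughly $n!$ qubits. Hayden and May observed that such growth conflicts with the holographic bound, and they reduced the count to $n(n-1)$. Hayden, Nezami, Salton, and Sanders gave a continuous-variable code with $\binom n2$ modes in \cite{HNSS2016}. Wu, Khalid, and Sanders gave a CSS code with $\binom{2\lceil n/2\rceil}{2}$ qubits in \cite{Wu2018}. Each of these three codes has one share for every pair of diamonds, which travels from one diamond of the pair to the other. Other work treats multiple calls \cite{Adlam2016}, general regions \cite{Hayden2019}, and the summoning of entanglement \cite{Dolev2021,Bozanic2026}.

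We are not aware of any earlier general protocol with $o(n^2)$ qubits, or of a lower bound that decides whether quadratic growth is necessary.

\subsection{Our Contributions}

We determine the worst-case cost of summoning exactly. The cost counts all quantum registers, including the input, and classical communication is free.
\begin{enumerate}
\item We prove a \textbf{lower bound for arbitrary protocols} in Theorem \ref{thm:lower}. A protocol may use prior entanglement, measure, reuse its registers, route them adaptively, and make errors.

\item We show in Corollary \ref{cor:quadratic} that \textbf{protocols without intermediate measurements need $\binom n2$ qudits} for some tasks in $\Rr^{3+1}$. For even $n$, the code in \cite{Wu2018} is therefore the best possible in that class.

\item We construct a \textbf{protocol of linear cost} for every feasible task in Theorem \ref{thm:upper}. It uses $2n+2$ qudits, or $2n$ qudits for an early start. A call point that is not called measures two qudits and broadcasts the two outcomes.

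\item We construct tasks in $\Rr^{2+1}$ on which the two bounds meet. By Theorem \ref{thm:main}, \textbf{the costs $2n+2$ and $2n$ are optimal} for all $n\geq6$, $d\geq2$, and $D\geq2$. The restriction on $D$ is needed since, for $D=1$, a single carrier can visit all of the diamonds, as noted in \cite{HNSS2016}.
\end{enumerate}
Table \ref{table1} compares the protocols.

\begin{table}[!htbp]
\caption{Number of physical systems used to summon one system among $n$ diamonds, for an early start}
\label{table1}
\renewcommand{\arraystretch}{1.25}
\centering
\begin{tabular}{cllll}
\toprule
No. & System & Number & Shares are indexed by & Reference\\ \midrule
$1$ & qubit & $n(n-1)$ & pairs of diamonds & \cite{Hayden2016}\\
$2$ & bosonic mode & $\binom n2$ & pairs of diamonds & \cite{HNSS2016}\\
$3$ & qubit & $\binom{2\lceil n/2\rceil}{2}$ & pairs of diamonds & \cite{Wu2018}\\
$4$ & qudit, any $d\geq2$ & $2n$, optimal for $n\geq6$ & diamonds & Theorems \ref{thm:upper} and \ref{thm:main}\\
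\bottomrule
\end{tabular}
\end{table}

Section \ref{sec:pre} fixes the model and recalls the entropy inequalities that we use. The lower bounds are in Section \ref{sec:bound}. Section \ref{sec:codes} gives the code and the extremal tasks. Section \ref{sec:con} closes with some questions.

\section{Preliminaries}\label{sec:pre}

We write $[n]=\{1,\ldots,n\}$. The relation $\preceq$ is a closed partial order, and $p\prec p'$ means that $p\preceq p'$ and $p\neq p'$. Two points are \emph{spacelike} if they are incomparable. Two sets are spacelike if each point of one is spacelike to each point of the other. We say that $p'$ lies \emph{on the future light cone} of $p$ if $t'-t=\|\mathbf{x}'-\mathbf{x}\|$. In that case, equality in the triangle inequality shows that $\{q:p\preceq q\preceq p'\}$ is the line segment from $p$ to $p'$.

\subsection{Summoning Protocols}

As in \cite{Kent2013,Hayden2016}, local operations are instantaneous and transmission along causal curves is noiseless. The \emph{call bit} at $y_i$ records whether a call is made there.

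\begin{defn}\label{def:protocol}
A protocol has a finite set $\ee\subset\Rr^{D+1}$ of \emph{events}, containing $s$ and all $y_i$ and $z_i$, and finitely many finite-dimensional registers $W_0,\ldots,W_N$. Initially, $W_0$ holds the input and is addressed to $s$. The other registers are in a fixed joint state, and each is addressed to a fixed event.

The \emph{view} of an event $e$ consists of the call bits at the points $y_i\preceq e$ and the outcomes of the events $e'\prec e$. Depending on its view, $e$ applies a quantum instrument, with finitely many outcomes, to the registers addressed to it. Depending on its view and outcome, it then discards each of these registers or addresses it to an event $e'\succ e$. If the call is at $y_i$, the event $z_i$ instead applies a channel, depending on its view, that maps its registers to a $d$-dimensional output.

The \emph{cost} of the protocol is $\sum_{k=0}^N\log_d\dim W_k$. The protocol is \emph{measurement-free} if every instrument has a single outcome.
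\end{defn}

A protocol on $m$ qudits has cost $m$. The view of an event determines which registers are addressed to it. Spacelike events act on disjoint sets of registers and do not see each other's outcomes. Hence, the events can be executed in any linear order that extends $\preceq$, with the same result. In any run, the events visited by one register form a chain.

Let $R$ be a reference qudit that the protocol never touches, and let $\ket{\Phi}=d^{-1/2}\sum_{m\in\Zz_d}\ket m\ket m$.

\begin{defn}\label{def:error}
Let $RW_0$ start in the state $\ket\Phi$. A protocol has error at most $\varepsilon$ if, for every $i\in[n]$, a call at $y_i$ leaves $R$ and the output in a state $\rho$ with $\bra\Phi\rho\ket\Phi\geq1-\varepsilon$. It is \emph{exact} if $\varepsilon=0$.
\end{defn}

An exact protocol is one that implements the identity channel from the input to the output, for every call.

\subsection{Entropy Inequalities}

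All logarithms are to base $d$. We use the von Neumann entropy $S$, the conditional entropy $S(X|Y)=S(XY)-S(Y)$, and the conditional mutual information $I(X:Y|Z)=S(X|Z)-S(X|YZ)$. We need the following standard consequences of strong subadditivity \cite{Lieb1973,Wilde2017}: the conditional mutual information is nonnegative, the conditional entropy is concave in the state, a channel on $Y$ cannot decrease $S(X|Y)$, and
\begin{equation}\label{eq:WM}
S(X|Y)+S(X|Z)\geq0
\end{equation}
for disjoint systems $X,Y,Z$. Conditioning on a classical variable $C$ means averaging over its values, and the Hilbert spaces of the other systems may depend on the value. Averaging \eqref{eq:WM} gives
\begin{equation}\label{eq:WMC}
S(X|YC)+S(X|ZC)\geq0.
\end{equation}

Throughout, $0\leq\varepsilon\leq1-d^{-2}$. On this interval, the function
\[
\eta=\eta(\varepsilon)=-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)+\varepsilon\log(d^2-1)
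\]
is increasing, with $\eta(0)=0$. The next lemma is a known form of the quantum Fano inequality \cite{Schumacher1996}.

\begin{lem}\label{lem:fano}
If a channel from $X$ to a qudit $X'$ produces a state $\rho_{RX'}$ with $\bra\Phi\rho\ket\Phi\geq1-\varepsilon$, then $S(R|X)\leq\eta-1$.
\end{lem}
\begin{IEEEproof}
We have $S(R|X)\leq S(R|X')$. Let $\bra\Phi\rho\ket\Phi=1-\varepsilon'$. Averaging $\rho$ over conjugation by $U\otimes\overline U$, for Haar-random $U$, does not decrease $S(R|X')$, by concavity. The averaged state has one eigenvalue $1-\varepsilon'$, has $d^2-1$ eigenvalues $\varepsilon'/(d^2-1)$, and is maximally mixed on $X'$. Its conditional entropy is $\eta(\varepsilon')-1\leq\eta(\varepsilon)-1$.
\end{IEEEproof}

\section{Bounds on the Cost of Summoning}\label{sec:bound}

We bound the dimension of the registers that pass near each call point. If these neighborhoods are pairwise spacelike, no register can serve two of them and the bounds add up. The use of entropy follows the proofs of the quantum Singleton bound in \cite{Cerf1997} and of the bound on quantum share sizes in \cite{Imai2005}.

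We put $y_0=s$ and let $J$ be either $[n]$ or $\{0\}\cup[n]$. Given sets $O_i\subseteq[n]\setminus\{i\}$ for $i\in J$, let $L_i=O_i\cup\{i\}$ for $i\in[n]$, and let $L_0=O_0$. The \emph{hub} of $i\in J$ is
\begin{equation}\label{eq:hub}
H_i=\{y_i\}\cup\{p\succeq y_i: p\preceq z_l \mbox{ for at least two indices } l\in L_i\}.
\end{equation}

\begin{defn}\label{def:sep}
Consider a feasible task whose reveal points are pairwise spacelike. The family $(O_i)_{i\in J}$ is a \emph{separation} of the task if the following conditions hold.
\begin{enumerate}
\item For all $i\in[n]$ and $j\in O_i$, we have $y_j\not\preceq z_i$.
\item If $0\in J$, then $|O_0|=2$.
\item The hubs $H_i$, for $i\in J$, are pairwise spacelike.
\end{enumerate}
\end{defn}

For a separation, \eqref{eq:feasible} implies that $y_i\preceq z_l$ for all $l\in L_i$. We will verify the third condition by the next lemma.

\begin{lem}\label{lem:hub}
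Let the reveal points be pairwise spacelike, and let the points $y_i$, for $i\in J$, be pairwise spacelike. If $z_l$ lies on the future light cone of $y_i$ for all $i\in J$ and $l\in L_i$, then the hubs are pairwise spacelike. They remain so after any sufficiently small displacement of the points $y_i$ and $z_l$.
\end{lem}
\begin{IEEEproof}
Let $y_i\preceq p$, $p\preceq z_k$, and $p\preceq z_l$, for distinct $k,l\in L_i$. Then $p$ lies on the segments from $y_i$ to $z_k$ and from $y_i$ to $z_l$. If $p\neq y_i$, then $z_k$ and $z_l$ lie on one light ray and are comparable, a contradiction. Thus, $H_i=\{y_i\}$.

Now take a sequence of displacements tending to zero, and a point in the $i^{\rm th}$ hub of each displaced configuration. These points form a bounded sequence. Since $\preceq$ is closed, all of its limit points lie in $H_i=\{y_i\}$. The displaced hubs therefore shrink to the points $y_i$. Being spacelike is an open condition, which proves the second assertion.
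\end{IEEEproof}

\begin{thm}\label{thm:lower}
Let $(O_i)_{i\in J}$ be a separation of a task. Every protocol for the task with error at most $\varepsilon$ has cost at least
\begin{equation}\label{eq:lower}
(1-\eta)\sum_{i\in J}\min\{2,|O_i|\}.
\end{equation}
If the protocol is measurement-free, then its cost is at least $(1-\eta)\sum_{i\in J}|O_i|$.
\end{thm}

\begin{IEEEproof}
Let $RW_0$ start in the state $\ket\Phi$. Consider the run in which no call is made, and let $Q_i$ be the random set of registers that visit an event in $H_i$. Since the hubs are pairwise spacelike, the sets $Q_i$ are disjoint. The cost is therefore at least
\begin{equation}\label{eq:sum}
\sum_{i\in J}\mathbb{E}\log\dim Q_i.
\end{equation}

Fix $i\in J$ with $O_i\neq\emptyset$. We define the sets of events
\begin{align*}
\Lambda&=\{e\in\ee: y_i\not\preceq e\},\\
\Pi&=\{e\in\Lambda: e\preceq p\mbox{ for some }p\in H_i\},\\
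G_l&=\{e\in\ee\setminus H_i: y_i\preceq e\preceq z_l\},\mbox{ for }l\in L_i.
\end{align*}
By \eqref{eq:hub}, the sets $G_l$ are pairwise disjoint. Each point of $H_i$ precedes two reveal points, and the reveal points are pairwise spacelike, so $z_l\in G_l$. If $y_i\preceq e\preceq p$ and $p\in H_i$, then $e\in H_i$. It follows that each of $\Lambda$, $\Pi$, and $\Pi\cup(H_i\cap\ee)$ contains all events that precede one of its members. The events preceding $z_l$ lie in $\Lambda\cup H_i\cup G_l$. Since $y_k\in H_k$, no event in $\Pi\cup H_i$ sees the call bit at a point $y_k$ with $k\neq i$. The events in $\Pi$ see no call bit at all.

We first execute $\Pi$, and denote its list of outcomes by $T$. No event outside $\Pi\cup H_i$ can address a register to $H_i$. Hence, $Q=Q_i$ is precisely the set of registers now addressed to $H_i$, and it is determined by $T$. For each value of $T$, let $P$ consist of $R$, all registers outside $Q$, and an auxiliary system that makes the conditional state of $PQ$ pure.

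Next, we execute the events in $H_i$ with no call. For each value of $T$, this is an instrument on $Q$ alone. For $j\in O_i$, let $M_j$ consist of a copy of all outcomes obtained in $H_i$, together with the registers that leave $H_i$ addressed to $G_j$. Each $M_j$ has its own copy of the outcomes, so these systems are disjoint. We claim that, in the resulting state,
\begin{equation}\label{eq:claim}
I(M_j:P|T)\geq2(1-\eta),\mbox{ for each }j\in O_i.
\end{equation}

To prove the claim, fix $j\in O_i$ and return to the moment just after $\Pi$ was executed. Execute $\Lambda\setminus\Pi$ as prescribed for a call at $y_j$. This acts on $P$ only. Let $C$ be the list of all outcomes in $\Lambda$, which includes $T$, and let $B$ be the set of registers now addressed to $G_j$. We show that
\begin{equation}\label{eq:before}
S(R|BC)\geq1-\eta.
\end{equation}

\noindent{\bf Case $1$}: Let $i\in[n]$, and let $A$ be the set of registers now addressed to $G_i$. The events of $\Lambda$ that precede $z_i$ do not see the call bit at $y_i$, by the definition of $\Lambda$. They do not see the call bit at $y_j$, since $y_j\not\preceq z_i$. They have thus acted exactly as they would for a call at $y_i$. The other events of $\Lambda$ send neither registers nor outcomes into the past of $z_i$, so they have no effect on the joint state of $R$ and the output at $z_i$. We can therefore obtain the output for a call at $y_i$ by executing the remaining events in the past of $z_i$ as prescribed for that call. These events lie in $H_i\cup G_i$, and their execution is a channel on $QAC$. Lemma \ref{lem:fano} gives $S(R|QAC)\leq\eta-1$. Since $B$ is disjoint from $QA$, the inequality in \eqref{eq:WMC} yields \eqref{eq:before}.

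\noindent{\bf Case $2$}: Let $i=0$. Since $s\notin\Lambda$, the register $W_0$ has not been touched and $RW_0$ is still in the pure state $\ket\Phi$. We have $W_0\in Q$, so $R$ is uncorrelated with $BC$ and $S(R|BC)=1$.

We now continue the run for the call at $y_j$ by executing the events in $H_i$. They do not see this call, so they apply to $Q$ the instrument that defines $M_j$. The state of $RBC$ is unchanged. Executing $G_j$ is then a channel on $M_jBC$ that produces the output at $z_j$. By Lemma \ref{lem:fano}, $S(R|M_jBC)\leq\eta-1$. Together with \eqref{eq:before} and the chain rule, this gives
\[
I(M_j:RBC|T)\geq I(M_j:R|BC)=S(R|BC)-S(R|M_jBC)\geq2(1-\eta).
\]
For each value of $T$, the system $RBC$ was obtained from $P$ by a channel, which commutes with the instrument on $Q$. Data processing now proves \eqref{eq:claim}. Although that channel depends on $j$, the state in \eqref{eq:claim} does not.

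For distinct $j,k\in O_i$, the inequality in \eqref{eq:WMC} gives
\begin{equation}\label{eq:monogamy}
I(M_j:P|T)+I(M_k:P|T)=2S(P|T)-S(P|M_jT)-S(P|M_kT)\leq2S(P|T).
\end{equation}
Taking $M_k$ to be trivial also shows that $I(M_j:P|T)\leq2S(P|T)$. The instrument on $Q$ does not change the state of $P$, and $PQ$ was pure for each value of $T$. Hence, $S(P|T)\leq\mathbb{E}\log\dim Q$. Combining this with \eqref{eq:claim} and \eqref{eq:monogamy}, we obtain
\[
\mathbb{E}\log\dim Q_i\geq(1-\eta)\min\{2,|O_i|\}.
\]
Substituting in \eqref{eq:sum} proves \eqref{eq:lower}.

In a measurement-free protocol, $T$ is constant and the systems $M_j$, for $j\in O_i$, are fixed disjoint subsets of $Q_i$. Since $I(M_j:P)\leq2\log\dim M_j$, the bound in \eqref{eq:claim} gives $\log\dim Q_i\geq(1-\eta)|O_i|$. The last assertion follows from \eqref{eq:sum}.
\end{IEEEproof}

The two bounds differ because one measurement outcome can be copied into every $M_j$, whereas a register can belong to only one of them. The codes in \cite{Hayden2016,Wu2018} are used by encoding, routing, and decoding, which is measurement-free when the start is early. Quadratic cost is unavoidable for such protocols.

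\begin{cor}\label{cor:quadratic}
For every $n\geq2$, there is a feasible task in $\Rr^{3+1}$ with an early start for which every exact measurement-free protocol has cost at least $\binom n2$.
\end{cor}
\begin{IEEEproof}
We use coordinates $(u,v,x_1,x_2)$, with $u=t-x_3$ and $v=t+x_3$. If the difference $p'-p$ has $u$-coordinate $1$, then $p\preceq p'$ if and only if the difference satisfies $v\geq x_1^2+x_2^2$. For $\xi\geq0$, let
\[
y_i=(0,\,-i^2+\xi i,\,i,\,0)\mbox{ and }z_j=(1,\,j^2+\xi j,\,0,\,j),\mbox{ for }i,j\in[n].
\]
The call points are pairwise spacelike, and so are the reveal points. The difference $z_j-y_i$ satisfies $v-x_1^2-x_2^2=\xi(j-i)$. For $\xi=0$, every $z_j$ lies on the future light cone of every $y_i$. For $\xi>0$, we have $y_i\preceq z_j$ if and only if $i\leq j$.

Let $J=[n]$ and $O_i=\{i+1,\ldots,n\}$, and let $s$ precede all call points. For sufficiently small $\xi>0$, the task is feasible and, by Lemma \ref{lem:hub}, $(O_i)_{i\in J}$ is a separation. Theorem \ref{thm:lower} applies, with $\sum_i|O_i|=\binom n2$.
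\end{IEEEproof}

\section{Constructions of Optimal Summoning Protocols}\label{sec:codes}

The bound in \eqref{eq:lower} charges at most two qudits to each hub. We first show that two qudits per call point, and two at the start point, are always enough. We then exhibit tasks in which every hub is charged in full.

\subsection{Codes from Tournaments}

A \emph{tournament} on $[n]$ contains exactly one of the arcs $i\to j$ and $j\to i$ for each pair $i\neq j$. Given a tournament and $\mathbf{c}=(c_1,\ldots,c_n)\in\Zz_d^n$, let
\[
u_i(\mathbf{c})=c_i+\sum_{k:\,i\to k}c_k.
\]
We encode one qudit into $2n$ qudits by the map
\begin{equation}\label{eq:code}
V\ket m=d^{-(n-1)/2}\sum_{c_1+\cdots+c_n=m}\ \bigotimes_{i=1}^n\ket{u_i(\mathbf{c})}\ket{c_i},\mbox{ for }m\in\Zz_d.
\end{equation}
Distinct vectors $\mathbf{c}$ give orthogonal terms, so $V$ is an isometry. The $i^{\rm th}$ pair of qudits is the $i^{\rm th}$ \emph{share}. To implement $V$ on $2n$ qudits, we prepare $c_2,\ldots,c_n$ in uniform superposition, subtract them from the input to obtain $c_1$, and compute each $u_i$ by controlled additions.

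Each encoded basis state is a uniform superposition over a coset of a linear code, as in the CSS construction \cite{Calderbank1996,Steane1996}. The code in \cite{Wu2018} can likewise be written as a superposition over additive sharings of $m$, but it stores one symbol for each pair of diamonds. Releasing a share by measuring it in the Fourier basis goes back to the secret sharing scheme in \cite{Hillery1999}. The point of \eqref{eq:code} is that vertex $j$ needs the outcomes only from those vertices $i$ with $i\to j$.

Let $\omega=e^{2\pi\sqrt{-1}/d}$. To \emph{measure the $i^{\rm th}$ share} means to measure its first qudit in the basis $d^{-1/2}\sum_u\omega^{\varphi u}\ket u$, for $\varphi\in\Zz_d$, and its second qudit in the standard basis. We denote the respective outcomes by $\varphi_i$ and $\gamma_i$.

\begin{lem}\label{lem:decode}
Let $j\in[n]$. Suppose that the $i^{\rm th}$ share has been measured for every $i$ with $i\to j$, and let
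\[
F=\sum_{i:\,i\to j}\varphi_i\mbox{ and }\Gamma=\sum_{i:\,i\to j}\gamma_i.
\]
Applying the unitary
\begin{equation}\label{eq:decoder}
\ket u\ket c\longmapsto\omega^{F(u+\Gamma)}\ket{u+\Gamma}\ket{c-u}
\end{equation}
to the $j^{\rm th}$ share recovers the encoded state exactly in the first qudit of that share.
\end{lem}
\begin{IEEEproof}
The shares $i$ with $j\to i$ are not used. Measuring them and ignoring the outcomes does not change the channel from the input to the output. We may thus assume that every share other than the $j^{\rm th}$ is measured. Fix all outcomes, and let $\Gamma'=\sum_{i:\,j\to i}\gamma_i$.

Exactly one term in \eqref{eq:code} agrees with the outcomes $\gamma_i$. Each $i\neq j$ contributes to exactly one of $\Gamma$ and $\Gamma'$, so this term has
\[
c_j=m-\Gamma-\Gamma'\mbox{ and }u_j=c_j+\Gamma'=m-\Gamma.
\]
For $i\neq j$, the sum $u_i$ contains $c_j$ if and only if $i\to j$. Hence, $u_i=m+\kappa_i$ if $i\to j$, and $u_i=\kappa_i$ otherwise, where $\kappa_i$ does not depend on $m$. The Fourier measurements multiply the term by $d^{-(n-1)/2}\prod_{i\neq j}\omega^{-\varphi_iu_i}$. The unnormalized state of the $j^{\rm th}$ share is therefore
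\[
d^{-(n-1)}\,\theta\,\omega^{-Fm}\ket{m-\Gamma}\ket{m-\Gamma-\Gamma'},
\]
where the phase $\theta=\prod_{i\neq j}\omega^{-\varphi_i\kappa_i}$ does not depend on $m$. The unitary in \eqref{eq:decoder} maps this state to $d^{-(n-1)}\theta\ket m\ket{-\Gamma'}$. By linearity, the map from the input to the first qudit is the identity, for every list of outcomes.
\end{IEEEproof}

\begin{thm}\label{thm:upper}
Every feasible task with $n$ diamonds has an exact protocol on $2n+2$ qudits. If the task has an early start, then it has an exact protocol on $2n$ qudits.
\end{thm}
\begin{IEEEproof}
By \eqref{eq:feasible}, we can choose a tournament in which $i\to j$ implies $y_i\preceq z_j$.

For an early start, we apply $V$ at $s$ and send the $i^{\rm th}$ share to $y_i$. If the call is at $y_i$, the share is forwarded to $z_i$. Otherwise, it is measured and $(\varphi_i,\gamma_i)$ is broadcast. For a call at $y_j$, the point $z_j$ receives the $j^{\rm th}$ share and the outcomes from every $i$ with $i\to j$. It recovers the input by Lemma \ref{lem:decode}.

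For a general start, we teleport \cite{Bennett1993} the input into the code, as is done for summoning in \cite{Kent2012,Hayden2016}. In the common past of $s,y_1,\ldots,y_n$, we prepare the state $(\mathbf{I}\otimes V)\ket\Phi$ of $2n+1$ qudits. We send its first qudit to $s$ and its $i^{\rm th}$ share to $y_i$. At $s$, we measure the input and the first qudit in the basis
\[
d^{-1/2}\sum_{m\in\Zz_d}\omega^{\nu m}\ket m\ket{m+\mu},\mbox{ for }\mu,\nu\in\Zz_d,
\]
and broadcast $(\mu,\nu)$. For an input $\ket\psi$, this leaves the shares in the state $VU_{\mu,\nu}\ket\psi$, where $U_{\mu,\nu}\ket m=\omega^{-\nu m}\ket{m+\mu}$. The call points act as before. Their operations commute with the measurement at $s$, so Lemma \ref{lem:decode} yields $U_{\mu,\nu}\ket\psi$ at $z_j$. Since $s\preceq z_j$, the pair $(\mu,\nu)$ is known there and $U_{\mu,\nu}$ can be undone.
\end{IEEEproof}

The same protocol handles multiple calls, in the sense of \cite{Adlam2016}, when the diamonds can be ordered so that $y_i\preceq z_j$ for all $i\leq j$. We use the tournament with $i\to j$ for $i<j$. If $j$ is the least index at which a call is made, then $z_j$ knows this and all shares $i<j$ have been measured. By Lemma \ref{lem:decode}, the state can be returned at $z_j$.

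\subsection{Extremal Tasks from Discs in the Plane}

We place all reveal points in the plane $t=0$ of $\Rr^{2+1}$. The \emph{apex} of a closed disc in this plane, with center $\mathbf{x}$ and radius $r$, is the point $(-r,\mathbf{x})$. A point of the plane is in the future of the apex if and only if it lies in the disc. It is on the future light cone of the apex if and only if it lies on the boundary circle. Two apexes are spacelike if and only if neither disc contains the other. In particular, this holds for two distinct discs whose boundaries share two points.

\begin{prop}\label{prop:discs}
For all $n\geq6$ and $D\geq2$, there is a feasible task in $\Rr^{D+1}$ with $n$ diamonds that has a separation with $J=\{0\}\cup[n]$ and $|O_i|=2$ for all $i\in J$. Moreover, the tasks with this property contain a nonempty open subset of $(\Rr^{D+1})^{2n+1}$.
\end{prop}
\begin{IEEEproof}
We work in a subspace $\Rr^{2+1}$ of $\Rr^{D+1}$, and identify its plane $t=0$ isometrically with $\{\mathbf{x}\in\Rr^3:x_1+x_2+x_3=3\}$. On this plane, let
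\[
g(\mathbf{x})=x_1x_2+x_2x_3+x_3x_1=\tfrac12\left(9-\|\mathbf{x}\|^2\right).
\]
For a linear form $\ell$, the set $\{g-\ell\geq0\}$, if it has more than one point, is a disc with boundary $\{g-\ell=0\}$. The cyclic shift $\sigma(x_1,x_2,x_3)=(x_3,x_1,x_2)$ is a rotation that preserves $g$. We specify a diamond by giving its reveal point and the disc whose apex is its call point, and we name it after its reveal point.

The first six diamonds are $(\mathbf{a}_r,\mathcal{A}_r)$ and $(\mathbf{b}_r,\mathcal{B}_r)$, for $r\in\Zz_3$. They are obtained by applying $\sigma^r$ to
\[
\mathbf{a}_0=(3,0,0),\quad\mathcal{A}_0=\{g-2x_3\geq0\},\quad
\mathbf{b}_0=(2,1,0),\quad\mathcal{B}_0=\{g-x_1-2x_3\geq0\}.
\]
The two defining functions take the following values.
\begin{equation}\label{eq:values}
\begin{array}{c|cccccc}
 &\mathbf{a}_0&\mathbf{a}_1&\mathbf{a}_2&\mathbf{b}_0&\mathbf{b}_1&\mathbf{b}_2\\
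 &(3,0,0)&(0,3,0)&(0,0,3)&(2,1,0)&(0,2,1)&(1,0,2)\\ \hline
g-2x_3&0&0&-6&2&0&-2\\
g-x_1-2x_3&-3&0&-6&0&0&-3
\end{array}
\end{equation}
For $7\leq k\leq n+1$, let
\[
\tau_k=\frac{k}{24(n+1)},\quad\lambda_k=\frac{3\tau_k^2+6\tau_k}{3+2\tau_k},\quad
\mathbf{w}_k=(-\tau_k,-\tau_k,3+2\tau_k),\quad\mathcal{W}_k=\{g+\lambda_kx_3\geq0\}.
\]
The numbers $\lambda_k$ are strictly increasing, and $0<\lambda_k<2\tau_k\leq1/12$. Since $g(\mathbf{w}_l)=-3\tau_l^2-6\tau_l$, we have
\begin{equation}\label{eq:outer}
(g+\lambda_kx_3)(\mathbf{w}_l)=(\lambda_k-\lambda_l)(3+2\tau_l).
\end{equation}
The remaining diamonds are $(\mathbf{w}_k,\mathcal{W}_k)$, for $7\leq k\leq n$. The start point is the apex of $\mathcal{W}_{n+1}$.

We first check feasibility. By \eqref{eq:values}, among the first six points, $\mathcal{A}_r$ contains exactly $\mathbf{a}_r,\mathbf{a}_{r+1},\mathbf{b}_r,\mathbf{b}_{r+1}$, and $\mathcal{B}_r$ contains exactly $\mathbf{a}_{r+1},\mathbf{b}_r,\mathbf{b}_{r+1}$. This relates the pairs
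\[
\{\mathbf{a}_r,\mathbf{a}_{r+1}\},\quad\{\mathbf{a}_r,\mathbf{b}_r\},\quad\{\mathbf{a}_r,\mathbf{b}_{r+1}\},\quad\{\mathbf{b}_r,\mathbf{a}_{r+1}\},\quad\{\mathbf{b}_r,\mathbf{b}_{r+1}\},
\]
which are all fifteen pairs. Each $\mathcal{W}_k$ contains the first six points and, by \eqref{eq:outer}, every $\mathbf{w}_l$ with $l\leq k$. Hence, \eqref{eq:feasible} holds. The reveal points are distinct and simultaneous, so they are pairwise spacelike.

Next, we choose the sets $O_i$. For both $\mathbf{a}_r$ and $\mathbf{b}_r$, we take $\{\mathbf{a}_{r+1},\mathbf{b}_{r+1}\}$. For each $\mathbf{w}_k$ and for the start point, we take $\{\mathbf{a}_0,\mathbf{a}_1\}$. The columns of $\mathbf{a}_2$ and $\mathbf{b}_2$ in \eqref{eq:values} show that neither $\mathbf{a}_r$ nor $\mathbf{b}_r$ lies in $\mathcal{A}_{r+1}\cup\mathcal{B}_{r+1}$. At $\mathbf{w}_k$, we have $g-2x_3<0$ and $g-2x_1=-3\tau_k^2-4\tau_k<0$. Since $\mathcal{A}_1=\{g-2x_1\geq0\}$, it follows that $\mathbf{w}_k\notin\mathcal{A}_0\cup\mathcal{A}_1$. The first two conditions in Definition \ref{def:sep} are thus met.

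For the third condition, we use Lemma \ref{lem:hub}. Its light-cone hypothesis follows from the zeros in \eqref{eq:values}, from \eqref{eq:outer} with $l=k$, and from $g=x_3=0$ at $\mathbf{a}_0$ and $\mathbf{a}_1$. It remains to show that none of the $n+1$ discs contains another.
\begin{itemize}
\item Both $\mathcal{A}_r$ and $\mathcal{B}_r$ meet $\{\mathbf{b}_0,\mathbf{b}_1,\mathbf{b}_2\}$ in $\{\mathbf{b}_r,\mathbf{b}_{r+1}\}$. This rules out containment between such discs with different indices $r$.
\item The discs $\mathcal{A}_r$ and $\mathcal{B}_r$ are distinct, and their boundaries share $\mathbf{a}_{r+1}$ and $\mathbf{b}_{r+1}$.
\item The discs $\mathcal{W}_k$ are distinct by \eqref{eq:outer}, and their boundaries share $\mathbf{a}_0$ and $\mathbf{a}_1$.
\item Since $\mathcal{W}_k$ contains all of the first six points, it lies in neither $\mathcal{A}_r$ nor $\mathcal{B}_r$. Conversely, the point $\mathbf{p}=(\frac12,3,-\frac12)$ has $g(\mathbf{p})=-\frac14$ and lies in $\mathcal{A}_0\cap\mathcal{B}_0$. Hence, $\sigma^r\mathbf{p}\in\mathcal{A}_r\cap\mathcal{B}_r$. At $\sigma^r\mathbf{p}$, we have $g+\lambda_kx_3\leq-\frac14+3\lambda_k<0$, so this point is not in $\mathcal{W}_k$.
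\end{itemize}
Thus, $(O_i)_{i\in J}$ is a separation.

Finally, move every reveal point forward in time by a small $\delta>0$. All relations of the form $y_i\preceq z_j$, for $i\in J$, that held before now hold with strict inequality, and so survive any much smaller displacement. The relations $y_j\not\preceq z_i$ and the spacelike separation of the reveal points are open conditions. The hubs remain pairwise spacelike by Lemma \ref{lem:hub}. A whole neighborhood of the displaced task therefore has the stated property.
\end{IEEEproof}

\begin{thm}\label{thm:main}
Let $n\geq6$, $d\geq2$, and $D\geq2$. The maximum, over all feasible tasks in $\Rr^{D+1}$ with $n$ diamonds, of the least cost of an exact protocol is $2n+2$. Over the feasible tasks with an early start, the maximum is $2n$. In each case, there is a nonempty open set of tasks that attain the maximum, and on which every protocol with error at most $\varepsilon$ costs at least $1-\eta(\varepsilon)$ times the maximum.
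\end{thm}
\begin{IEEEproof}
The upper bounds are in Theorem \ref{thm:upper}. For the tasks in Proposition \ref{prop:discs}, Theorem \ref{thm:lower} gives the lower bound $(1-\eta)(2n+2)$. Now replace the start point of such a task by any point in the interior of the common past of the call points. The new task is feasible and has an early start. The family $(O_i)_{i\in[n]}$ is a separation of it, since the hubs $H_1,\ldots,H_n$ do not depend on $s$. Theorem \ref{thm:lower} gives the lower bound $(1-\eta)\,2n$. For exact protocols, $\eta=0$.
\end{IEEEproof}

Taking $d=2^k$ shows that summoning $k$ qubits together brings no saving per qubit in the worst case. Since then $\eta\leq2\varepsilon+1/k$, this remains true asymptotically when the error tends to zero as $k\to\infty$.

\section{Concluding remarks}\label{sec:con}

We have shown that summoning a qudit among $n\geq6$ causal diamonds costs exactly $2n+2$ qudits in the worst case, in two or more spatial dimensions. The optimal protocol replaces the shares that travel between pairs of diamonds by one classical broadcast from each call point. In $\Rr^{3+1}$, no protocol without intermediate measurements can achieve subquadratic cost on all tasks.

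Several questions are left open.
\begin{itemize}
\item Our result concerns the worst case. Can the least cost of a given task be computed, or approximated, efficiently from the positions of its points?
\item The encoder in \eqref{eq:code} uses $O(n^2)$ gates. In a fixed dimension, causal relations are far from arbitrary. Can one always summon with $O(n)$ qudits and a nearly linear number of gates?
\item Does measuring unused shares also give protocols of linear cost for the entanglement summoning tasks in \cite{Dolev2021,Bozanic2026}?
\end{itemize}

\end{document}
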